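\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Fil}{\mathbb{F}}
\newcommand{\vg}{\mathsf{v}}

\begin{document}

\title{Definability and full abstraction for a filter model of the call-by-value lambda-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{call-by-value, full abstraction, filter model, intersection types, sequentiality, observational equivalence, definability, separability}

\begin{abstract}
We add one subtyping axiom to the usual intersection type system for Plotkin's call-by-value lambda-calculus, and prove that the resulting filter model is fully abstract: a term is observationally below another one exactly when each of its typings is a typing of the other.
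Subtyping remains decidable, and no other subtyping relation on the same types has this property.
The known impossibility theorem for filter models does not apply, because our model does not represent all continuous functions.
The key step is a definability theorem, which builds a least term having any given finite set of typings, without parallel operators.
We also show that two normal forms of the shuffling calculus are separable exactly when they are not beta-eta-convertible.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Most functional programming languages evaluate an argument before passing it to a function.
The reference calculus for this discipline is Plotkin's $\lambda_v$ \cite{Plo75}, where a $\beta$-redex is fired only if its argument is a value.
Two terms are \emph{observationally equivalent} when exchanging them inside a program never affects termination.
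This definition quantifies over all contexts, and a central task of semantics is to replace it by a compositional description, that is, to find a \emph{fully abstract} model.
For untyped calculi the traditional tool is intersection types.
In a \emph{filter model} \cite{BCD83} the meaning of a term is the set of its types, so the whole model is determined by a subtyping relation.
For call-by-name head normalization this method succeeds, since Scott's $D_\infty$ is fully abstract \cite{Hyl76,Wad76} and can be presented as a filter model.

For $\lambda_v$ the method has met an obstacle.
Egidi, Honsell and Ronchi Della Rocca \cite{EHR92} gave a type system whose filter model is adequate but makes too many distinctions.
Up to inessential changes, their counterexample is the pair of terms
\begin{equation}\label{eq:example}
M = xOO\,;O \qquad\qquad N = xOO'\,;\,xO'O\,;O
\end{equation}
where $O=\lambda u.\Omega$, $O'=\lambda u.O$, the term $\Omega$ diverges, and $P;Q$ evaluates $P$ and then $Q$.
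Suppose that $x$ calls its two arguments in parallel and returns as soon as one call does.
Then $N$ halts and $M$ diverges.
Such an $x$ exists in the model, but no term behaves in this way, and $M$ and $N$ are observationally equivalent.
Ronchi Della Rocca and Paolini proved that full abstraction fails for all the filter models of the class they study \cite[Theorem~12.1.25]{RP04}.

The reduction theory of $\lambda_v$ has since been repaired by extensions such as the \emph{shuffling calculus} $\lambda_v^\sigma$ \cite{CG14}.
Guerrieri, Paolini and Ronchi Della Rocca \cite{GPR17} proved that $\lambda_v^\sigma$ is conservative over $\lambda_v$, and proposed two further goals: to overcome the absence of fully abstract filter models, and to characterize the separable and the semi-separable normal forms.
This paper addresses both.

\medskip
We keep the types and the typing rules of \cite{EHR92}.
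Viewing a type as a finite set of arrows, we define by recursion the \emph{product}
\[
A\otimes B=\{\,a\otimes a'\to b\otimes b' \mid a\to b\in A,\ a'\to b'\in B\,\},
\]
and we add to subtyping the single axiom scheme
\begin{equation}\tag{seq}\label{eq:seq}
(a\to b)\wedge(a'\to b')\ \le\ a\otimes a'\to b\otimes b'.
\end{equation}
The reason behind \eqref{eq:seq} is that two derivations for the same term can be multiplied rule by rule, and the result is again a derivation.
This would fail in the presence of a parallel or non-deterministic choice, where the two derivations could follow different branches.

\medskip
Our main result is that \eqref{eq:seq} accounts for \emph{all} that the usual system misses.
The new filter model is fully abstract for the observational preorder of $\lambda_v$, on arbitrary open terms (Theorem~\ref{thm:fa}).
Its subtyping is decidable (Lemma~\ref{lem:inversion}), and it is the only subtyping on these types that gives this result (Theorem~\ref{thm:unique}).
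There is no conflict with \cite{RP04}.
The type theories considered there satisfy a condition, called legality or $\beta$-soundness, that makes every continuous function representable.
Ours does not, and we determine which functions it represents (Proposition~\ref{prop:representable}).

As for the second goal, full abstraction says that two terms are semi-separable exactly when they differ on some typing.
We complete the picture with a B\"ohm theorem: two normal forms of $\lambda_v^\sigma$ are separable exactly when they are not $\beta\eta$-convertible (Theorem~\ref{thm:bohm}).

\medskip
Let us describe the proof of the main result.
Full abstraction for a filter model is usually obtained by building, for each type, a least term of that type and a term that tests for it.
The least term of type $(a\to b)\wedge(a'\to b')$ must answer if its argument has type $a$ \emph{or} type $a'$.
This is why the construction is normally carried out in a calculus extended with a parallel operator \cite{Plo77,AO93}.
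We show that in the presence of \eqref{eq:seq} the disjunction can be computed sequentially.
The value under examination is applied to arguments that contain the tests for smaller disjunctions, so that it chooses by itself which of them to run.
The outcome is a definability theorem for arbitrary finite sets of typings (Theorem~\ref{thm:definability}).

\subsection*{Related work}
The closest work is by Laird \cite{Lai03,Lai05}.
He proved that biorders, which carry both an extensional and a stable order, give fully abstract models of unary PCF and of untyped calculi, including the call-by-value one.
His model of unary FPC is effectively presentable, and decidability of equivalence in unary PCF is due to Loader \cite{Loa98} and Schmidt-Schau\ss\ \cite{Sch99}.
A fully abstract model of $\lambda_v$ had also been obtained by a quotient in \cite{EHR92}.
Thus neither the existence of a fully abstract model nor the decidability of its finite levels is new.
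What we add is a complete finitary logic for observational equivalence: an ordinary intersection type system, with one order and one extra axiom, together with the proof that this subtyping is forced.
Our proofs do not use the results just mentioned.

Several ingredients have antecedents.
At first order, \eqref{eq:seq} is Berry's stability \cite{Ber78}.
At higher order it can be read as invariance under a ternary logical relation in the style of Sieber \cite{Sie92}, and the formula for $\otimes$ resembles Day's convolution \cite{Day70}.
Letting a sequential function select a test among its own arguments is a device found in Laird's definable retractions \cite{Lai07}.
Filter models that do not represent all continuous functions have been studied by Alessi, Barbanera and Dezani-Ciancaglini \cite{ABD04}.

Other descriptions of call-by-value equivalence are sound but not complete.
This holds for the relational model \cite{Ehr12,CG14}, for call-by-value B\"ohm trees \cite{KMP20} and for normal form bisimilarities \cite{Las05,ALF23}; see \cite{ALF23} for a comparison.
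Koutavas, Lin and Tzevelekos \cite{KLT25} give a complete bisimulation for a typed language, call-by-value PCF.

Paolini \cite{Pao02} proved that distinct $\beta\eta$-normal forms are separable in $\lambda_v$.
Theorem~\ref{thm:bohm} extends this to the normal forms of $\lambda_v^\sigma$, which may contain stuck $\beta$-redexes.
Its proof combines B\"ohm's technique \cite{Boh68} with the idea of treating inert terms as values \cite{PR99,AG16}.

\subsection*{Outline}
Section~\ref{sect:calculus} defines the calculus, the type system and the model.
Adequacy is proved in Section~\ref{sect:adequacy} and definability in Section~\ref{sect:definability}.
Section~\ref{sect:fa} contains the main results.
Section~\ref{sect:separability} deals with separability, and Section~\ref{sect:conclusions} lists some open questions.

\section{The call-by-value $\lambda$-calculus and its sequential type system}\label{sect:calculus}

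\begin{defi}[Term, value, reduction]
\emph{Values} and \emph{terms}, taken up to $\alpha$-conversion, are given by
\[
V,U,W ::= x\mid\lambda x.M \qquad\qquad M,N,P,Q ::= V\mid MN .
\]
The reduction rules are
\begin{align*}
(\lambda x.M)V&\mapsto_{\beta_v}M\{V/x\}\\
(\lambda x.M)NP&\mapsto_{\sigma_1}(\lambda x.MP)N &&(x\notin\fv(P))\\
V((\lambda x.P)N)&\mapsto_{\sigma_3}(\lambda x.VP)N &&(x\notin\fv(V)).
\end{align*}
The reduction $\to_{\beta_v}$ of $\lambda_v$ is the contextual closure of the first rule, and the reduction $\to_\vg$ of $\lambda_v^\sigma$ is the contextual closure of all three.
We write $=_{\beta_v}$ for the conversion generated by $\to_{\beta_v}$, and $=_\beta$, $=_{\beta\eta}$ for the ordinary call-by-name conversions.
\end{defi}

We set $\Omega=(\lambda x.xx)(\lambda x.xx)$, $O=\lambda u.\Omega$ and $O'=\lambda u.O$.
The term $P;Q$ is $(\lambda u.Q)P$ with $u\notin\fv(Q)$, and ``$;$'' associates to the right.

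\begin{defi}[Halting, observational preorder]
\emph{Evaluation} is the closure of $\mapsto_{\beta_v}$ under the contexts $\mathtt E::=[\cdot]\mid\mathtt EM\mid V\mathtt E$.
We write $M\Downarrow V$, and say that $M$ \emph{halts}, if $M$ evaluates to the value $V$ in finitely many steps.
We write $M\sqsubseteq N$ if, for every context $\mathtt C$ closing both terms, $\mathtt C[N]$ halts whenever $\mathtt C[M]$ does.
The induced equivalence is denoted by $\cong$.
\end{defi}

The calculi $\lambda_v$ and $\lambda_v^\sigma$ have the same observational equivalence \cite[Section~5]{GPR17}, so our results concern both.

\begin{defi}[Type, rank, product]
Inductively, a \emph{type} is a finite set of \emph{arrows} $a\to b$, where $a$ and $b$ are types.
The letters $A,B,C,a,b,c,d$ range over types.
An arrow is identified with the corresponding singleton.
We write $\nu$ for the empty type, $A\wedge B$ for $A\cup B$, and $\tau$ for $\nu\to\nu$.

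The \emph{rank} is given by $\rk(\nu)=0$ and, for $A\ne\nu$, by $\rk(A)=1+\max\{\rk(a),\rk(b)\mid a\to b\in A\}$.
The \emph{product} is defined by recursion on ranks:
\[
A\otimes B=\{\,a\otimes a'\to b\otimes b' \mid a\to b\in A,\ a'\to b'\in B\,\}.
\]
\end{defi}

The operation $\otimes$ binds more tightly than $\wedge$, and $\wedge$ more tightly than $\to$, which associates to the right.
Intuitively, $\nu$ is the type of all values, and a value has type $a\to b$ if its application to any value of type $a$ halts on a value of type $b$.

\begin{rem}\label{rem:product}
By induction on ranks, $\otimes$ is commutative and associative, and $\rk(A\otimes B)\le\min(\rk(A),\rk(B))$.
Also $\nu\otimes A=\nu$ and $A\otimes(B\wedge C)=A\otimes B\wedge A\otimes C$.
These are equalities of sets.
For a family $(A_i)_{i\in I}$ and a finite non-empty $S\subseteq I$ we write
\[
A^S=\bigotimes_{i\in S}A_i .
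\]
The arrows of $A^S$ are exactly the arrows $a^S\to b^S$, where $(a_i\to b_i)_{i\in S}$ ranges over the choices of one arrow in each $A_i$.
\end{rem}

\begin{defi}[Type theory]
A \emph{type theory} is a preorder $\preceq$ on types such that:
\begin{itemize}
\item[(incl)] if $B\subseteq A$ then $A\preceq B$;
\item[(meet)] if $A\preceq B$ and $A\preceq C$ then $A\preceq B\wedge C$;
\item[(arrow)] if $a'\preceq a$ and $b\preceq b'$ then $a\to b\preceq a'\to b'$;
\item[(dist)] $(a\to b)\wedge(a\to b')\preceq a\to b\wedge b'$.
\end{itemize}
The least type theory is denoted by $\le_0$; up to presentation, it is the one of \cite{EHR92}.
The \emph{sequential type theory} $\le$ is the least one containing all instances of \eqref{eq:seq}.
We write $A\equiv B$ if $A\le B\le A$.
\end{defi}

\begin{exa}\label{ex:por}
Since $\nu\otimes\tau=\nu$, one instance of \eqref{eq:seq} is
\[
(\nu\to\tau\to\nu)\wedge(\tau\to\nu\to\nu)\le\nu\to\nu\to\nu .
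\]
A function that can do without calling its first argument, and can also do without calling its second one, calls neither.
\end{exa}

\begin{defi}[Type assignment]
A \emph{basis} $\Gamma$ is a map from variables to types that is equal to $\nu$ almost everywhere.
Products and intersections of bases are taken pointwise, and $\Gamma[x:a]$ is $\Gamma$ updated at $x$.
We write $\varepsilon$ for the constant basis $\nu$, and $x:a$ for $\varepsilon[x:a]$.
For a type theory $\preceq$, the relation $\vdash_\preceq$ is generated by
\begin{gather*}
\frac{}{\Gamma\vdash_\preceq x:\Gamma(x)}\,\mathit{var}\qquad
\frac{\Gamma[x:a]\vdash_\preceq M:b\quad(\text{for all }a\to b\in A)}{\Gamma\vdash_\preceq\lambda x.M:A}\,\mathit{abs}\\[1ex]
\frac{\Gamma\vdash_\preceq M:A\to B\quad\Gamma\vdash_\preceq N:A}{\Gamma\vdash_\preceq MN:B}\,\mathit{app}\\[1ex]
\frac{\Gamma\vdash_\preceq M:A\quad\Gamma\vdash_\preceq M:B}{\Gamma\vdash_\preceq M:A\wedge B}\,\wedge\qquad
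\frac{\Gamma\vdash_\preceq M:A\quad A\preceq B}{\Gamma\vdash_\preceq M:B}\,\mathit{sub}
\end{gather*}
If $\Gamma\vdash_\preceq M:A$, the pair $(\Gamma,A)$ is a \emph{$\preceq$-typing} of $M$.
We write $\vdash_0$ for $\vdash_{\le_0}$ and $\vdash$ for $\vdash_\le$, and \emph{typing} means $\le$-typing.
\end{defi}

\begin{rem}\label{rem:basic}
The following facts hold for every type theory.
The first three are routine inductions on derivations, and the last one follows from the rules and the first.
\begin{enumerate}
\item (Narrowing) If $\Gamma\vdash_\preceq M:A$ and $\Gamma'(x)\preceq\Gamma(x)$ for all $x\in\fv(M)$, then $\Gamma'\vdash_\preceq M:A$.
\item $\Gamma\vdash_\preceq x:A$ iff $\Gamma(x)\preceq A$.
\item $\Gamma\vdash_\preceq MN:B$ iff $\Gamma\vdash_\preceq M:A\to B$ and $\Gamma\vdash_\preceq N:A$ for some $A$.
\item Every value has type $\nu$. If $\Gamma\vdash_\preceq P:\nu$ and $\Gamma\vdash_\preceq Q:B$, then $\Gamma\vdash_\preceq P;Q:B$.
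\end{enumerate}
\end{rem}

\begin{defi}[Sequential filter model]
A \emph{filter} is a non-empty set of types closed under $\wedge$ and upward closed for $\le$.
The set $\Fil$ of filters is ordered by inclusion, and $\up A=\{B\mid A\le B\}$.
For $F,G\in\Fil\cup\{\emptyset\}$ we set
\[
F\cdot G=\{B\mid A\to B\in F\text{ for some }A\in G\}.
\]
An \emph{environment} $\rho$ maps variables to filters, and $\rho\models\Gamma$ means that $\Gamma(x)\in\rho(x)$ for all $x$.
The \emph{interpretation} of $M$ is
\[
\sem M\rho=\{A\mid\Gamma\vdash M:A\text{ for some }\Gamma\text{ with }\rho\models\Gamma\}.
\]
\end{defi}

Every filter contains $\nu$, and a type belongs to a filter iff all its arrows do.
By (arrow) and (dist), $F\cdot G$ is empty or a filter, and $F\cdot\up a=\{b\mid a\to b\in F\}$.
By narrowing, $\sem M\rho$ depends only on the restriction of $\rho$ to $\fv(M)$, so we omit $\rho$ when $M$ is closed.
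Finally, if $\rho_\Gamma(x)=\up\Gamma(x)$ for all $x$, then $A\in\sem M\rho_\Gamma$ iff $\Gamma\vdash M:A$.

\section{Adequacy}\label{sect:adequacy}

Enlarging a subtyping relation can destroy subject reduction, and can make divergent terms typable.
The first theorem says that \eqref{eq:seq} does neither.

\begin{thm}[Adequacy; proved in Section~\ref{subsect:adequacy}]\label{thm:adequacy}\hfill
\begin{enumerate}
\item The set $\sem M\rho$ is empty or a filter, and it is a filter if $M$ is a value. Moreover, for all $F\in\Fil$,
\begin{gather*}
\sem x\rho=\rho(x),\qquad\sem{MN}\rho=\sem M\rho\cdot\sem N\rho,\\
\sem{\lambda x.M}\rho=\{A\mid b\in\sem M\rho[x:=\up a]\text{ for all }a\to b\in A\},\\
\sem{\lambda x.M}\rho\cdot F=\sem M\rho[x:=F].
\end{gather*}
\item If $M\to_\vg N$ then $\sem M\rho=\sem N\rho$.
\item A closed term $M$ halts iff $\sem M\ne\emptyset$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compute}
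It follows that $\sem\Omega=\emptyset$, $\sem O=\{\nu\}=\up\nu$ and $\sem{O'}=\up\tau$.
The set $\sem{P;Q}\rho$ is empty if $\sem P\rho$ is, and equals $\sem Q\rho$ otherwise.
If $u\notin\fv(P)$, then $\tau\in\sem{\lambda u.P}\rho$ iff $\sem P\rho\ne\emptyset$.
\end{rem}

\begin{exa}
For the terms of Eq.~\ref{eq:example}, $\sem M\rho\ne\emptyset$ iff $\rho(x)$ contains $\nu\to\nu\to\nu$, while $\sem N\rho\ne\emptyset$ iff $\rho(x)$ contains both $\nu\to\tau\to\nu$ and $\tau\to\nu\to\nu$.
These conditions are equivalent by (arrow) and Example~\ref{ex:por}.
So the two terms have the same interpretation.
\end{exa}

\subsection{Proof of the Adequacy Theorem}\label{subsect:adequacy}

We begin with the algebra of $\otimes$.
It is monotone, although $\to$ is contravariant in its first argument.

\begin{lem}[Properties of the product]\label{lem:algebra}\hfill
\begin{enumerate}
\item $A\wedge B\le A\otimes B$.
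\item $A\otimes A\equiv A$ and $A\otimes A\otimes C\equiv A\otimes C$.
\item If $A\le B$ then $A\otimes C\le B\otimes C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:seq}, each arrow of $A\otimes B$ is above $A\wedge B$.

(2) We have $A\le A\otimes A$ by (1).
The converse is proved by induction on $\rk(A)$.
For each $a\to b\in A$, the type $A\otimes A$ contains $a\otimes a\to b\otimes b$, which is equivalent to $a\to b$ by induction hypothesis.

The second equivalence is proved by induction on $\min(\rk(A),\rk(C))$.
If this number is $0$, both sides are $\nu$.
Otherwise, an arrow of $A\otimes C$ has the form $a\otimes c\to b\otimes d$ with $a\to b\in A$ and $c\to d\in C$.
By induction hypothesis it is equivalent to the arrow $a\otimes a\otimes c\to b\otimes b\otimes d$ of $A\otimes A\otimes C$.
Conversely, an arrow of $A\otimes A\otimes C$ has the form $a\otimes a'\otimes c\to b\otimes b'\otimes d$ with $a\to b$ and $a'\to b'$ in $A$ and $c\to d$ in $C$.
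By \eqref{eq:seq},
\begin{equation}\label{eq:three}
(a\otimes c\to b\otimes d)\wedge(a'\otimes c\to b'\otimes d)\le c\otimes c\otimes(a\otimes a')\to d\otimes d\otimes(b\otimes b').
\end{equation}
The left-hand side is a subset of $A\otimes C$.
The induction hypothesis applies to the pairs $(c,a\otimes a')$ and $(d,b\otimes b')$, and shows that the right-hand side is equivalent to the given arrow.

(3) By induction on the derivation of $A\le B$, for all $C$ at once.
Reflexivity, transitivity, (incl) and (meet) are immediate by distributivity.
For the other rules, distributivity lets us assume $C=c\to d$.
In case (arrow), apply the induction hypothesis to the two premises.
In case (dist), the goal is again an instance of (dist), because $(b\wedge b')\otimes d=b\otimes d\wedge b'\otimes d$.
In case \eqref{eq:seq}, use Eq.~\ref{eq:three} and (2).
\end{proof}

Thus $\otimes$ respects $\equiv$, and repeated factors can be deleted from a product.
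In particular, $A^S\otimes A^T\equiv A^{S\cup T}$.

\begin{defi}[Closed set of arrows]
A set $X$ of arrows is \emph{closed} if:
\begin{itemize}
\item[(c1)] $a\to b\in X$, $a'\le a$ and $b\le b'$ imply $a'\to b'\in X$;
\item[(c2)] $a\to b\in X$ and $a\to b'\in X$ imply $a\to b\wedge b'\in X$;
\item[(c3)] $a\to b\in X$ and $a'\to b'\in X$ imply $a\otimes a'\to b\otimes b'\in X$.
\end{itemize}
\end{defi}

\begin{lem}[Induction on subtyping]\label{lem:closed}
If $X$ is closed, $A\subseteq X$ and $A\le B$, then $B\subseteq X$.
\end{lem}
\begin{proof}
The relation ``$A\le B$, and $A\subseteq X$ implies $B\subseteq X$'' is a type theory containing \eqref{eq:seq}.
\end{proof}

\begin{lem}[Inversion of subtyping]\label{lem:inversion}
Let $A=\{a_i\to b_i\mid i\in I\}$ with $I$ finite, and let $\mathcal S(c)=\{S\subseteq I\mid S\ne\emptyset,\ c\le a^S\}$.
\begin{enumerate}
\item $A\le c\to d$ iff $\mathcal S(c)\ne\emptyset$ and $\bigwedge_{S\in\mathcal S(c)}b^S\le d$.
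\item If $A\le c\to d$, then $A\le c'\to d'$ for some $c',d'$ of rank less than $\rk(A)$ such that $c\le c'$ and $d'\le d$.
\item The relation $\le$ is decidable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $S\in\mathcal S(c)$ we have $A\le a^S\to b^S\le c\to b^S$, by \eqref{eq:seq} and (arrow).
With (dist), this gives the right-to-left direction.

For the converse, let $X$ be the set of arrows $c\to d$ satisfying the condition on the right.
It contains $A$, so it suffices to show that it is closed.
Condition (c2) is clear, and (c1) holds because $c'\le c$ implies $\mathcal S(c)\subseteq\mathcal S(c')$.
For (c3), let $c\to d$ and $c'\to d'$ be in $X$.
If $S\in\mathcal S(c)$ and $S'\in\mathcal S(c')$, then $c\otimes c'\le a^S\otimes a^{S'}\equiv a^{S\cup S'}$, so $S\cup S'\in\mathcal S(c\otimes c')$.
Hence $\mathcal S(c\otimes c')\ne\emptyset$ and
\[
\bigwedge_{T\in\mathcal S(c\otimes c')}b^T\ \le\bigwedge_{S\in\mathcal S(c),\,S'\in\mathcal S(c')}b^S\otimes b^{S'}
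=\Big(\bigwedge_{S\in\mathcal S(c)}b^S\Big)\otimes\Big(\bigwedge_{S'\in\mathcal S(c')}b^{S'}\Big)\le d\otimes d'.
\]

(2) Take $c'=\bigwedge_{S\in\mathcal S(c)}a^S$ and $d'=\bigwedge_{S\in\mathcal S(c)}b^S$.
Then $\mathcal S(c)\subseteq\mathcal S(c')$, so (1) applies.

(3) To decide $A\le B$, apply (1) to each arrow of $B$.
The sum of the ranks decreases in every recursive call.
\end{proof}

The next lemma is the justification of \eqref{eq:seq}.

\begin{lem}[Product of derivations]\label{lem:derivations}
If $\Gamma\vdash M:A$ and $\Delta\vdash M:B$, then $\Gamma\otimes\Delta\vdash M:A\otimes B$.
\end{lem}
\begin{proof}
By induction on the sum of the heights of the two derivations.
If one of them ends with $\mathit{sub}$ or $\wedge$, use the induction hypothesis with Lemma~\ref{lem:algebra}(3) or with distributivity, respectively.
Otherwise both end with the same rule, determined by the shape of $M$.
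\begin{itemize}
\item For $\mathit{var}$, we have $A\otimes B=(\Gamma\otimes\Delta)(x)$.
\item For $\mathit{app}$, let $M=PQ$, where the premises give $P$ the types $a\to A$ and $a'\to B$, and give $Q$ the types $a$ and $a'$.
By induction hypothesis, in $\Gamma\otimes\Delta$ the term $P$ has type $a\otimes a'\to A\otimes B$ and $Q$ has type $a\otimes a'$.
\item For $\mathit{abs}$, let $M=\lambda x.P$.
For all $a\to b\in A$ and $a'\to b'\in B$, the induction hypothesis gives $(\Gamma\otimes\Delta)[x:a\otimes a']\vdash P:b\otimes b'$.
These are the premises required for $A\otimes B$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}[Inversion for abstractions]\label{lem:abs}
If $\Gamma\vdash\lambda x.M:A$, then $\Gamma[x:a]\vdash M:b$ for all $a\to b\in A$.
\end{lem}
\begin{proof}
The set $X=\{a\to b\mid\Gamma[x:a]\vdash M:b\}$ is closed.
Indeed, (c1) follows from narrowing and $\mathit{sub}$, and (c2) from the rule $\wedge$.
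Condition (c3) follows from Lemma~\ref{lem:derivations} and narrowing, since $\Gamma(y)\le\Gamma(y)\otimes\Gamma(y)$ for all $y$.
Now $A\subseteq X$ by induction on the derivation, using Lemma~\ref{lem:closed} for $\mathit{sub}$.
\end{proof}

To show that typable terms halt we use reducibility.
The usual predicate does not visibly validate \eqref{eq:seq}, so we let it refer to the consequences of a type rather than to its members.
By induction on $\rk(A)$, let $\Red(A)$ be the set of closed values $V$ with the following property: for all $c,d$ of rank less than $\rk(A)$ such that $A\le c\to d$, and for all $U\in\Red(c)$, we have $VU\Downarrow W$ for some $W\in\Red(d)$.

\begin{lem}[Reducibility]\label{lem:red}\hfill
\begin{enumerate}
\item If $A\le B$ then $\Red(A)\subseteq\Red(B)$.
\item Let $\Gamma\vdash M:A$, and let $\theta$ substitute an element of $\Red(\Gamma(x))$ for each $x\in\fv(M)$. Then $M\theta\Downarrow W$ for some $W\in\Red(A)$.
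\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on $\rk(A)+\rk(B)$.
Let $V\in\Red(A)$, let $B\le c\to d$ with $c,d$ of rank less than $\rk(B)$, and let $U\in\Red(c)$.
Then $A\le c\to d$; take $c',d'$ as in Lemma~\ref{lem:inversion}(2).
By induction hypothesis $\Red(c)\subseteq\Red(c')$ and $\Red(d')\subseteq\Red(d)$.
Hence $VU$ evaluates to an element of $\Red(d)$.

(2) By induction on $M$.
For a variable, use Remark~\ref{rem:basic}(2) and (1).
If $M=PQ$, then $\Gamma\vdash P:a\to A$ and $\Gamma\vdash Q:a$ for some $a$.
By induction hypothesis $P\theta\Downarrow V\in\Red(a\to A)$ and $Q\theta\Downarrow U\in\Red(a)$.
So $M\theta$ evaluates to $VU$, and then to an element of $\Red(A)$.
If $M=\lambda x.P$, we show that $M\theta\in\Red(A)$.
Let $A\le c\to d$ and $U\in\Red(c)$.
By $\mathit{sub}$ and Lemma~\ref{lem:abs}, $\Gamma[x:c]\vdash P:d$.
The term $(M\theta)U$ evaluates in one step to $P\theta\{U/x\}$, and the induction hypothesis applies.
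\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
(1) The bases satisfied by $\rho$ are closed under $\wedge$.
So, by narrowing, finitely many derivations in such bases can be moved to a common one.
It follows that $\sem M\rho$ is empty or a filter, and it contains $\nu$ if $M$ is a value.
The first three equations follow in the same way from Remark~\ref{rem:basic}(2), Remark~\ref{rem:basic}(3) and Lemma~\ref{lem:abs}.
For the fourth, both sides are the union of the sets $\sem M\rho[x:=\up a]$ for $a\in F$, since a basis gives a single type to $x$.

(2) By (1) and induction on $M$, we have $\sem{M\{V/x\}}\rho=\sem M\rho[x:=\sem V\rho]$.
This validates $\mapsto_{\beta_v}$.
For the $\sigma$-rules, let $F=\sem N\rho$.
If $F=\emptyset$, both sides denote $\emptyset$.
Otherwise both sides of $\sigma_1$ denote $\sem M\rho[x:=F]\cdot\sem P\rho$, and both sides of $\sigma_3$ denote $\sem V\rho\cdot\sem P\rho[x:=F]$.
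Closure under contexts follows from (1).

(3) If $M\Downarrow V$, then $\sem M=\sem V\ni\nu$ by (2).
The converse is Lemma~\ref{lem:red}(2).
\end{proof}

\section{Definability}\label{sect:definability}

Suppose that a term $M$ has the typings $(\Gamma_i,B_i)$ for $i\in I$.
By Lemma~\ref{lem:derivations} it also has the typings $(\Gamma^S,B^S)$, for all finite non-empty $S\subseteq I$.
This section shows that some term has these typings and nothing beyond their consequences.

\begin{defi}[Specification, principal term]
A \emph{specification} is a finite family $\Phi=(\Gamma_i,B_i)_{i\in I}$ of pairs made of a basis and a type.
Its \emph{support} is the set of variables $x$ such that $\Gamma_i(x)\ne\nu$ for some $i$.
It has \emph{rank at most $n$} if all the types $\Gamma_i(x)$ and $B_i$ do.
For an environment $\rho$ we set
\[
K_\Phi(\rho)=\{S\subseteq I\mid S\ne\emptyset,\ \rho\models\Gamma^S\},\qquad
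\Phi(\rho)=\begin{cases}\up\bigwedge_{S\in K_\Phi(\rho)}B^S&\text{if }K_\Phi(\rho)\ne\emptyset,\\ \emptyset&\text{otherwise.}\end{cases}
\]
A term $M$ is \emph{principal for $\Phi$} if its free variables are in the support of $\Phi$ and
\begin{itemize}
\item[(P1)] $\sem M\rho=\Phi(\rho)$ for all $\rho$;
\item[(P2)] $\Gamma_i\vdash_0M:B_i$ for all $i\in I$.
\end{itemize}
\end{defi}

Note that (P2) refers to the system \emph{without} \eqref{eq:seq}.
This will be needed for Theorem~\ref{thm:unique}.

\begin{thm}[Definability; proved in Section~\ref{subsect:definability}]\label{thm:definability}
Every specification has a principal term.
\end{thm}

The difficulty is that $K_\Phi(\rho)\ne\emptyset$ is a disjunction of conditions on $\rho$.
One cannot try them in turn, because a failed attempt diverges.

\begin{exa}\label{ex:disjunction}
Let $P_1=xOO'$ and $P_2=xO'O$.
The term
\[
N=x\,(\lambda u.P_2)\,(\lambda u.P_1)
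\]
has a non-empty interpretation iff one of $P_1$ and $P_2$ does.
Indeed, if $\sem{P_1}\rho\ne\emptyset$, then $\nu\to\tau\to\nu\in\rho(x)$ and the second argument has type $\tau$.
The case of $P_2$ is symmetric.
If both interpretations are empty, then both arguments denote $\sem O$, so $\sem N\rho=\sem{xOO}\rho\subseteq\sem{P_1}\rho=\emptyset$.
\end{exa}

Lemma~\ref{lem:key} below generalizes this example to all ranks.

\subsection{Proof of the Definability Theorem}\label{subsect:definability}

The support, the rank and the set $K(\rho)$ of a finite family $(\Gamma_i)_{i\in I}$ of bases are those of the specification $(\Gamma_i,\nu)_{i\in I}$.
A \emph{test} for this family is a term $N$, with free variables in the support, such that $\Gamma_i\vdash_0N:\nu$ for all $i$, and
\[
\sem N\rho\ne\emptyset\iff K(\rho)\ne\emptyset\qquad\text{for all }\rho .
\]
The term $\Omega$ is a test for the empty family, and it is principal for the empty specification.
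We build tests and principal terms by mutual induction on the rank.

\begin{lem}[Tests of rank one]\label{lem:base}
Every finite family of bases of rank at most $1$ has a test.
\end{lem}
\begin{proof}
Assume $I\ne\emptyset$.
The only types involved are $\nu$ and $\tau$, and $\tau\otimes\tau=\tau$.
Let $y_1,\dots,y_k$ be the variables to which every $\Gamma_i$ gives $\tau$.
Every $\Gamma^S$ gives $\tau$ to these variables, and $\Gamma^I$ gives $\nu$ to all the others.
Hence $K(\rho)\ne\emptyset$ iff $\tau\in\rho(y_j)$ for all $j$.
Moreover, $\tau\in\rho(y)$ iff $\sem{yO}\rho\ne\emptyset$.
So $y_1O\,;\dots;\,y_kO\,;O$ is a test.
\end{proof}

\begin{lem}[From tests to principal terms]\label{lem:principal}
If every finite family of bases of rank at most $n$ has a test, then every specification of rank at most $n$ has a principal term.
\end{lem}
\begin{proof}
Let $\Phi=(\Gamma_i,B_i)_{i\in I}$ have rank at most $n$, with $I\ne\emptyset$.
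We argue by induction on $m=\max_i\rk(B_i)$.
Choose a variable $x$ outside the support of $\Phi$, and let
\[
J=\{(i,a\to b)\mid i\in I,\ a\to b\in B_i\}.
\]
For $j=(i,a\to b)\in J$, set $a_j=a$, $b_j=b$ and $\Delta_j=\Gamma_i[x:a]$.
The specification $\Psi=(\Delta_j,b_j)_{j\in J}$ has rank at most $n$.
Either it is empty, or all the $b_j$ have rank less than $m$.
So it has a principal term $M'$.
Let $N$ be a test for $(\Gamma_i)_{i\in I}$, and set
\[
M=N\,;\lambda x.M' .
\]
The free variables of $M$ are in the support of $\Phi$.
Property (P2) follows from (P2) for $M'$, the rule $\mathit{abs}$ and Remark~\ref{rem:basic}(4).

We prove (P1).
If $K_\Phi(\rho)=\emptyset$, then $\sem N\rho$ is empty and so is $\sem M\rho$.
Otherwise $\sem M\rho=\sem{\lambda x.M'}\rho$ and $\Phi(\rho)$ are filters, and it suffices to show that they contain the same arrows.
For a non-empty $T\subseteq J$, let $\pi T\subseteq I$ be its first projection.
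Deleting repeated factors, we see that $\Delta^T$ is pointwise equivalent to $\Gamma^{\pi T}[x:a^T]$.
Therefore
\begin{equation}\label{eq:projection}
T\in K_\Psi(\rho[x:=\up c])\iff\pi T\in K_\Phi(\rho)\text{ and }c\le a^T .
\end{equation}
\begin{itemize}
\item Let $S\in K_\Phi(\rho)$.
By Remark~\ref{rem:product}, every arrow of $B^S$ is $a^T\to b^T$ for some $T\subseteq J$ with $\pi T=S$.
By Eq.~\ref{eq:projection} with $c=a^T$, we have $b^T\in\sem{M'}\rho[x:=\up a^T]$.
So this arrow belongs to $\sem{\lambda x.M'}\rho$.
Hence $\Phi(\rho)\subseteq\sem{\lambda x.M'}\rho$.
\item Let $c\to d\in\sem{\lambda x.M'}\rho$, that is, $d\in\Psi(\rho[x:=\up c])$.
Then $\mathcal T=K_\Psi(\rho[x:=\up c])$ is non-empty and $\bigwedge_{T\in\mathcal T}b^T\le d$.
For $T\in\mathcal T$, the arrow $a^T\to b^T$ is a member of the type $\bigotimes_{(i,\alpha)\in T}B_i$, which is equivalent to $B^{\pi T}$.
By Eq.~\ref{eq:projection}, $B^{\pi T}\in\Phi(\rho)$ and $c\le a^T$.
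So $c\to b^T\in\Phi(\rho)$ for all $T\in\mathcal T$, and (dist) gives $c\to d\in\Phi(\rho)$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}[Key Lemma]\label{lem:key}
Let $n\ge1$.
If every specification of rank at most $n$ has a principal term, then every finite family of bases of rank at most $n+1$ has a test.
\end{lem}
\begin{proof}
Let $(\Gamma_i)_{i\in I}$ have rank at most $n+1$ and support $Y$.
We construct, by induction on the size of $S\subseteq I$, a term $N_S$ with free variables in $Y$ such that
\begin{itemize}
\item[(a)] $\Gamma_i\vdash_0N_S:\nu$ for all $i\in S$;
\item[(b)] $\sem{N_S}\rho\ne\emptyset$ iff some $R\in K(\rho)$ is included in $S$.
\end{itemize}
Then $N_I$ is the required test.
We take $N_\emptyset=\Omega$.

\smallskip
\emph{Construction.}
Let $S=\{l_1,\dots,l_k\}$ with $k\ge1$.
Choose distinct variables $w$ and $z_l$ ($l\in S$) outside $Y$.
For $i\in S$, let $E_i$ be the basis that gives $\tau$ to $z_l$ for all $l\in S\setminus\{i\}$, and $\nu$ to every other variable.
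For every non-empty $R\subseteq S$ and every environment $\rho'$,
\begin{equation}\label{eq:switch}
\rho'\models E^R\iff\tau\in\rho'(z_l)\text{ for all }l\in S\setminus R .
\end{equation}
A \emph{probe} $p$ consists of a variable $y\in Y$ and a choice of an arrow $a_i\to b_i\in\Gamma_i(y)$ for each $i\in S$.
The types $a_i$ and $b_i$ have rank at most $n$, and so has $\tau$.
Hence there are
\[
G_p\text{ principal for }(E_i,a_i)_{i\in S},\qquad T_p\text{ principal for }(E_i[w:b_i],\nu)_{i\in S}.
\]
Let $p_1,\dots,p_r$ be all the probes (possibly $r=0$), and set
\begin{align*}
Q_p&=(\lambda w.T_p)(y\,G_p),\\
Q&=Q_{p_1};\dots;Q_{p_r};O,\\
N_S&=(\lambda z_{l_1}\dots z_{l_k}.Q)\,(\lambda u.N_{S\setminus\{l_1\}})\cdots(\lambda u.N_{S\setminus\{l_k\}}),
\end{align*}
where $y$ is the variable of $p$ and $u\notin Y$.

\smallskip
\emph{Proof of} (a).
Let $i\in S$.
In the basis $\Gamma_i\wedge E_i$, for every probe $p$, the system $\vdash_0$ gives $G_p$ the type $a_i$, gives $y$ the type $a_i\to b_i$, and gives $\lambda w.T_p$ the type $b_i\to\nu$.
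So it gives the type $\nu$ to each $Q_p$, and to $Q$.
Moreover, $\Gamma_i\vdash_0\lambda u.N_{S\setminus\{l\}}:E_i(z_l)$ for all $l\in S$.
For $l\ne i$ this follows from the induction hypothesis, and for $l=i$ the type is $\nu$.
We conclude by $\mathit{abs}$ and $\mathit{app}$.

\smallskip
\emph{Proof of} (b).
Let $\rho'$ be $\rho$ with each $z_l$ sent to $\sem{\lambda u.N_{S\setminus\{l\}}}\rho$.
Then $\sem{N_S}\rho=\sem Q\rho'$, and this set is non-empty iff all the sets $\sem{Q_p}\rho'$ are.
By Remark~\ref{rem:compute} and the induction hypothesis,
\begin{equation}\label{eq:oracle}
\tau\in\rho'(z_l)\iff\text{some element of }K(\rho)\text{ is included in }S\setminus\{l\}.
\end{equation}
\begin{itemize}
\item Suppose that $R\in K(\rho)$ and $R\subseteq S$.
By Eqs.~\ref{eq:switch} and~\ref{eq:oracle}, $\rho'\models E^R$.
Let $p$ be any probe.
Then $a^R\in\sem{G_p}\rho'$.
The arrow $a^R\to b^R$ is a member of $\Gamma^R(y)$, so it belongs to $\rho(y)$.
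Hence $F=\sem{yG_p}\rho'$ is a filter containing $b^R$.
Thus $\rho'[w:=F]\models E^R[w:b^R]$, and $\sem{Q_p}\rho'=\sem{T_p}\rho'[w:=F]$ is non-empty.
\item Suppose that no element of $K(\rho)$ is included in $S$.
By Eqs.~\ref{eq:switch} and~\ref{eq:oracle}, $\rho'\models E^R$ holds for $R=S$ only.
Since $S\notin K(\rho)$, there is $y\in Y$ such that some arrow of $\Gamma^S(y)$ is not in $\rho(y)$.
By Remark~\ref{rem:product}, this arrow is $a^S\to b^S$ for some probe $p$ with variable $y$.
We have $\sem{G_p}\rho'=\up a^S$, so $F=\sem{yG_p}\rho'=\{b\mid a^S\to b\in\rho(y)\}$ does not contain $b^S$.
If $F=\emptyset$, then $\sem{Q_p}\rho'=\emptyset$.
Otherwise $\rho'[w:=F]$ satisfies $E^R[w:b^R]$ for no $R$, so again $\sem{Q_p}\rho'=\sem{T_p}\rho'[w:=F]=\emptyset$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definability}]
By induction on $n\ge1$, every specification of rank at most $n$ has a principal term.
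The base case is given by Lemmas~\ref{lem:base} and~\ref{lem:principal}, and the inductive step by Lemmas~\ref{lem:key} and~\ref{lem:principal}.
\end{proof}

\section{Full abstraction}\label{sect:fa}

We now prove the main results.
Only specifications with one element are needed here; the general ones were required by the induction.
For each type $A$, let $G_A$ be principal for $(\varepsilon,A)$, and let $T_A$ be principal for $(w:A,\nu)$.
Then $G_A$ and $\lambda w.T_A$ are closed, and for every closed term $P$, by Theorem~\ref{thm:adequacy},
\begin{equation}\label{eq:characteristic}
\sem{G_A}=\up A,\qquad\qquad(\lambda w.T_A)P\text{ halts}\iff A\in\sem P .
\end{equation}

\begin{thm}[Full abstraction]\label{thm:fa}
For all terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item $M\sqsubseteq N$;
\item $\Gamma\vdash M:A$ implies $\Gamma\vdash N:A$, for all $\Gamma$ and $A$;
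\item $\sem M\rho\subseteq\sem N\rho$ for all $\rho$.
\end{enumerate}
In particular, $M\cong N$ iff $M$ and $N$ have the same typings.
\end{thm}
\begin{proof}
(2)$\Rightarrow$(3) holds by definition of the interpretation.

(3)$\Rightarrow$(1).
The clauses of Theorem~\ref{thm:adequacy}(1) are monotone in the interpretations of the subterms.
So $\sem{\mathtt C[M]}\subseteq\sem{\mathtt C[N]}$ for every closing context $\mathtt C$, and Theorem~\ref{thm:adequacy}(3) applies.

(1)$\Rightarrow$(2).
Given $\Gamma$ and $A$, let $x_1,\dots,x_k$ be the variables free in $M$ or $N$, and let
\[
\mathtt C=(\lambda w.T_A)\big((\lambda x_1\dots x_k.[\cdot])\,G_{\Gamma(x_1)}\cdots G_{\Gamma(x_k)}\big).
\]
For $P\in\{M,N\}$, the argument of $\lambda w.T_A$ in $\mathtt C[P]$ denotes $\sem P\rho_\Gamma$.
By Eq.~\ref{eq:characteristic}, $\mathtt C[P]$ halts iff $A\in\sem P\rho_\Gamma$, that is, iff $\Gamma\vdash P:A$.
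\end{proof}

The terms $G_A$ form a system of approximants that is exact for the observational preorder.

\begin{cor}[Approximants]
Let $M$ and $N$ be closed terms.
\begin{enumerate}
\item $\varepsilon\vdash M:A$ iff $G_A\sqsubseteq M$. In particular, $A\le B$ iff $G_B\sqsubseteq G_A$.
\item $M\sqsubseteq N$ iff $G_A\sqsubseteq M$ implies $G_A\sqsubseteq N$, for all $A$.
\end{enumerate}
\end{cor}
\begin{proof}
Immediate from Theorem~\ref{thm:fa}, since $\sem{G_A}=\up A$.
\end{proof}

The new axiom can always be postponed to the last step of a derivation for a closed term.
Hence the observational preorder can be read off the usual filter model, by comparing its types with the decidable relation $\le$.

\begin{cor}[Postponement of the axiom]
For a closed term $M$, we have $\varepsilon\vdash M:A$ iff $\varepsilon\vdash_0M:B$ for some $B\le A$.
\end{cor}
\begin{proof}
The right-to-left direction is trivial.
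If $\varepsilon\vdash M:A$, then $(\lambda w.T_A)M$ halts.
Every closed halting term has type $\nu$ in $\vdash_0$ \cite{EHR92}.
By Remark~\ref{rem:basic}(3), there is $B$ such that $\varepsilon\vdash_0\lambda w.T_A:B\to\nu$ and $\varepsilon\vdash_0M:B$.
Then $\sem{(\lambda w.T_A)G_B}\ne\emptyset$, so $A\in\up B$ by Eq.~\ref{eq:characteristic}.
\end{proof}

Next we show that there was no freedom in the choice of subtyping.

\begin{thm}[Uniqueness]\label{thm:unique}
Let $\preceq$ be a type theory such that, for all terms $M$ and $N$, we have $M\sqsubseteq N$ iff every $\preceq$-typing of $M$ is a $\preceq$-typing of $N$.
Then $\preceq$ coincides with $\le$.
\end{thm}
\begin{proof}
Note that $\vdash_0$ is included in $\vdash_\preceq$.

Suppose $A\le B$, and let $P$ be principal for $(x:A,B)$.
Then $\sem P\rho$ is $\up B$ if $A\in\rho(x)$, and is empty otherwise.
In both cases $\sem P\rho\subseteq\rho(x)$, so $P\sqsubseteq x$ by Theorem~\ref{thm:fa}.
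By (P2), $x:A\vdash_\preceq P:B$.
The hypothesis gives $x:A\vdash_\preceq x:B$, whence $A\preceq B$ by Remark~\ref{rem:basic}(2).

Suppose $A\preceq B$, and let $D=(\lambda w.T_B)G_A$.
By (P2), $\mathit{sub}$ and narrowing, $\Gamma\vdash_\preceq D:\nu$ for all $\Gamma$.
By Remark~\ref{rem:basic}(4), every $\preceq$-typing of $O$ is a $\preceq$-typing of $D;O$.
The hypothesis gives $O\sqsubseteq D;O$, so $D$ halts.
By Eq.~\ref{eq:characteristic}, $B\in\up A$, that is, $A\le B$.
\end{proof}

Finally, we identify the function space of the model.
For $F,G\in\Fil\cup\{\emptyset\}$, let $F\otimes G$ be the upward closure of $\{A\otimes B\mid A\in F,\ B\in G\}$.
By Lemma~\ref{lem:algebra}(3), it is a filter if $F$ and $G$ are, and $\up a\otimes\up a'=\up(a\otimes a')$.

\begin{prop}[Representable functions]\label{prop:representable}
A Scott-continuous function $f:\Fil\to\Fil\cup\{\emptyset\}$ has the form $G\mapsto F\cdot G$ for some filter $F$ iff
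\[
f(G)\otimes f(G')\subseteq f(G\otimes G')\qquad\text{for all }G,G'\in\Fil .
\]
\end{prop}
\begin{proof}
The condition is necessary by \eqref{eq:seq}.
If it holds, the set $X=\{a\to b\mid b\in f(\up a)\}$ is closed.
By Lemma~\ref{lem:closed}, the finite subsets of $X$ form a filter $F$.
By continuity, $F\cdot G=\bigcup_{a\in G}f(\up a)=f(G)$.
\end{proof}

The parallel function of Section~\ref{sect:intro} sends $G$ to $\up(\nu\to\nu)$ if $\tau\in G$, and to $\up(\tau\to\nu)$ otherwise.
It is continuous, but it violates the condition for $G=\up\nu$ and $G'=\up\tau$.

\section{Separability}\label{sect:separability}

Let $\mathbf t=\lambda xy.x$ and $\mathbf f=\lambda xy.y$.

\begin{defi}[Separability, semi-separability]
Two terms $M$ and $N$ are \emph{separable} if $\mathtt C[M]=_{\beta_v}\mathbf t$ and $\mathtt C[N]=_{\beta_v}\mathbf f$ for some context $\mathtt C$.
They are \emph{semi-separable} if $M\not\cong N$.
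\end{defi}

Semi-separability is characterized by Theorem~\ref{thm:fa}.
For separability of normal forms there is a syntactic criterion.

\begin{thm}[B\"ohm theorem for $\lambda_v^\sigma$; proved in Section~\ref{subsect:bohm}]\label{thm:bohm}
Two $\vg$-normal forms $M$ and $N$ are separable iff $M\ne_{\beta\eta}N$.
This condition is decidable.
\end{thm}

If $M$ and $N$ are separable, the equation $M=N$ is inconsistent with $\lambda_v$: it implies $\mathbf t=\mathbf f$, and applying both sides to $\lambda u.P$, $\lambda u.Q$ and $O$ gives $P=Q$.
Two $\vg$-normal forms that are not separable are instead equated by the consistent theory $=_{\beta\eta}$.
In summary, exactly one of the following holds for a pair of $\vg$-normal forms:
\begin{itemize}
\item they are not $\beta\eta$-convertible, and they are separable;
\item they are $\beta\eta$-convertible but differ on some typing, and they are semi-separable but not separable;
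\item they have the same typings, and they are observationally equivalent.
\end{itemize}

\begin{exa}
The pair $\lambda z.z$ and $\lambda z.(\lambda u.z)(zz)$, singled out in \cite{GPR17}, is of the second kind.
The two terms are $\beta$-convertible, and only the first has type $\tau$.
\end{exa}

\subsection{Proof of the B\"ohm Theorem}\label{subsect:bohm}

Let $\Pi_n=\lambda x_1\dots x_nz.zx_1\cdots x_n$.
In this subsection $\theta$ ranges over the substitutions that send every variable $x$ to some $\Pi_{n_x}$.
Such a substitution is \emph{$r$-sparse} if $n_x\ge r$ and $|n_x-n_y|\ge r$ for all distinct $x$ and $y$.
A property holds \emph{for almost all} $\theta$ if, for some $r$, it holds for all $r$-sparse $\theta$.
This notion is closed under finite conjunctions, and $r$-sparse substitutions exist for every $r$.

Write $M\approx N$ if $M=_\beta N$ and $M\theta=_{\beta_v}N\theta$ for almost all $\theta$.
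This is an equivalence relation, compatible with application and invariant under permutations of the variables.
The \emph{good} terms are defined inductively: $M$ is good if
\begin{itemize}
\item $M\approx\lambda x.P$ with $P$ good, or
\item $M\approx xP_1\cdots P_k$ with $k\ge0$ and all the $P_j$ good, in which case $M$ is called \emph{neutral}.
\end{itemize}
A neutral term applied to a good one is neutral.
By induction, a good term $M$ has a $\beta$-normal form, and $M\theta$ is $\beta_v$-convertible to a closed value for almost all $\theta$.
For the latter, note that $\Pi_n$ applied to at most $n$ values reduces to a value.

\begin{lem}[Normal forms are good]\label{lem:good}
If $M$ is $\vg$-normal and $\vartheta$ substitutes neutral terms for finitely many variables, then $M\vartheta$ is good.
\end{lem}
\begin{proof}
The term $M$ has one of the forms $\lambda x.P$, $xP_1\cdots P_k$ or $(\lambda x.P)(yP_1\cdots P_k)$.
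Indeed, an abstraction in head position has at most one argument, by $\sigma_1$.
That argument is not a value, by $\beta_v$, and its head is not an abstraction, by $\sigma_3$ and $\sigma_1$.

We argue by induction on $M$, with $x$ chosen fresh when it is bound.
In the first two cases the induction hypothesis suffices, and in the second one $M\vartheta$ is neutral.
In the third case $Q=(yP_1\cdots P_k)\vartheta$ is therefore neutral.
For almost all $\theta$ we have $Q\theta=_{\beta_v}W$ for a closed value $W$.
Replacing $Q\theta$ by $W$, firing the redex and replacing $W$ back, we get $M\vartheta=(\lambda x.P\vartheta)Q\approx P\vartheta\{Q/x\}$.
The last term is good by induction hypothesis.
\end{proof}

\begin{lem}[B\"ohm out]\label{lem:out}
Let $M$ and $N$ be good, with $M\ne_{\beta\eta}N$.
For almost all $\theta$ there is a sequence $\vec U$ of closed values such that $(M\theta)\vec U=_{\beta_v}\mathbf t$ and $(N\theta)\vec U=_{\beta_v}\mathbf f$.
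\end{lem}
\begin{proof}
The \emph{weight} of a good term is computed on its $\beta$-normal form, counting $2$ for each abstraction and $1$ for each variable occurrence.
We argue by induction on the sum of the weights.
We may replace $M$ and $N$ by the terms that witness their goodness.
\begin{itemize}
\item Let $M=\lambda x.P$ and $N=\lambda x.Q$.
Applying $M\theta$ and $N\theta$ to $\theta(x)$ gives $P\theta$ and $Q\theta$, and the induction hypothesis applies to $P$ and $Q$.
\item Let $M=\lambda x.P$, and let $N$ be headed by a variable, with $x\notin\fv(N)$.
Then $P$ and $Nx$ are good and not $\beta\eta$-convertible, and their total weight is smaller by one.
Again apply both terms to $\theta(x)$.
The symmetric case is similar.
\item Let $M=xP_1\cdots P_k$ and $N=yQ_1\cdots Q_l$.
For almost all $\theta$ we have $p=n_x-k\ge0$ and $q=n_y-l\ge0$, and all the $P_j\theta$ and $Q_j\theta$ are convertible to values.

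If $x=y$ and $k=l$, then $P_j\ne_{\beta\eta}Q_j$ for some $j$.
Applying $M\theta$ and $N\theta$ to $p$ copies of $O$, and then to $\lambda x_1\dots x_{n_x}.x_j$, gives $P_j\theta$ and $Q_j\theta$.
The induction hypothesis applies.

Otherwise $p\ne q$ for almost all $\theta$.
Suppose $p<q$, the other case being symmetric.
Take $\vec U=U_1\dots U_{q+1}$, where $U_{p+1}$ discards $n_x+q-p$ arguments and returns $\mathbf t$, $U_{q+1}$ discards $n_y$ arguments and returns $\mathbf f$, and the other $U_i$ are $O$.
In $(M\theta)\vec U$ the value $U_{p+1}$ comes to the head with $n_x+q-p$ arguments.
In $(N\theta)\vec U$ the value $U_{q+1}$ comes to the head with $n_y$ arguments.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bohm}]
If $M=_{\beta\eta}N$, a separating context would give $\mathbf t=_{\beta\eta}\mathbf f$, which is false.
Conversely, let $M\ne_{\beta\eta}N$.
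Both terms are good by Lemma~\ref{lem:good}, so Lemma~\ref{lem:out} provides $\theta$ and $\vec U$.
If $x_1,\dots,x_k$ are the variables free in $M$ or $N$, the context $(\lambda x_1\dots x_k.[\cdot])\,\theta(x_1)\cdots\theta(x_k)\,\vec U$ separates them.
Decidability holds because good terms have $\beta$-normal forms, hence computable $\beta\eta$-normal forms.
\end{proof}

\section{Conclusions}\label{sect:conclusions}

The failure of full abstraction for the filter models of $\lambda_v$ comes from requiring that all continuous functions be representable.
It is not a limitation of intersection types.
Once subtyping records that derivations can be multiplied, the usual typing rules describe the observational preorder exactly (Theorem~\ref{thm:fa}), and no other subtyping on these types does so (Theorem~\ref{thm:unique}).
Together with Theorem~\ref{thm:bohm}, this classifies the pairs of normal forms of the shuffling calculus.
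The criterion for separability is decidable, whereas the one for semi-separability quantifies over all typings and is not a decision procedure.

The proof of definability depends on the purity of the calculus.
All values share the type $\nu$, so a test can only succeed or diverge, and tests can be combined by sequencing.
With Boolean constants and a conditional one should not expect a decidable type theory in which all finite elements are definable, in view of Loader's theorem on finitary PCF \cite{Loa01}.

\subsection*{Future work}
Three questions seem worth pursuing.
First, the procedure of Lemma~\ref{lem:inversion} enumerates subsets at each rank, and we do not know the exact complexity of $\le$.
Second, we expect the same product to give a fully abstract filter model of the lazy $\lambda$-calculus with a sequential convergence test \cite{AO93}.
Third, one would like to turn \eqref{eq:seq} into equations between terms, to be added to the $\sigma$-rules, that are complete for the approximants $G_A$.

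\end{document}
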